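\documentclass[11pt]{article}

\usepackage[margin=3.2cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath, amssymb, amsthm, stmaryrd, enumerate, tikz}

\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\partn}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\pa}{pa}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{exm}[lem]{Example}

\tikzset{rv/.style={circle, draw, thick, minimum size=7mm, inner sep=.5mm},
  da/.style={->, very thick, color=blue},
  ba/.style={<->, very thick, color=red}}

\title{A short proof of the parameterization of\\ discrete nested Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Evans and
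  Richardson that a discrete kernel recursively factorizes according to a
  mixed graph if and only if it has their head--tail parameterization.  All
  the graph theory comes from one observation: a reachable set that contains
  the sinks of a bidirected-connected set contains the whole set.  The proof
  covers strictly positive kernels on arbitrary finite state-spaces.  The
  theorem was originally stated without positivity, and we show that in that
  generality both implications are false.  The same lemmas give a corrected
  equivalence that holds for every kernel.
\end{abstract}

\section{Introduction}

The observed margin of a directed acyclic graph model with latent variables
obeys equality constraints, not all of which are conditional independences.
The nested Markov model collects these constraints by means of a recursive
factorization.  \citet{er19}, referred to below as ER, showed that for
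discrete variables the recursion can be solved explicitly: the probabilities
are alternating sums of products of parameters.  This result, their
Theorem~5.4, is the reason that the model is known to be smooth and
identifiable.  The purpose of this paper is to prove it more simply, and to
determine the conditions under which it holds.

\begin{exm} \label{exm:verma}
  Take binary variables and the graph in Figure~\ref{fig:graphs}(a).  The
  distributions in the nested model are the products of kernels
  \[
    r_1(x_1) \cdot r_3(x_3 \mid x_2) \cdot r_{24}(x_2, x_4 \mid x_1, x_3)
  \]
  in which the $x_2$-margin of $r_{24}$ is free of $x_3$ and the $x_4$-margin
  is free of $x_1$.  The last restriction is the constraint of
  \citet{robins86} and \citet{verma90}.  For given $x_1$ and $x_3$ the kernel
  $r_{24}$ is a $2 \times 2$ table, so it is determined by its margins and one
  cell.  With rows $x_2 = 0,1$ and columns $x_4 = 0,1$ it is
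  \begin{equation} \label{eqn:table}
    \begin{pmatrix}
      q_{24} & q_2 - q_{24} \\
      q_4 - q_{24} & 1 - q_2 - q_4 + q_{24}
    \end{pmatrix},
  \end{equation}
  where $q_2 = q_2(x_1)$, $q_4 = q_4(x_3)$ and $q_{24} = q_{24}(x_1, x_3)$.
  Adding $q_1 = r_1(0)$ and $q_3(x_2) = r_3(0 \mid x_2)$ gives eleven
  parameters in all.
\end{exm}

The example uses two operations: multiplying factors, and completing a table
from its margins.  We will see that these suffice for every graph.

\begin{figure}
\begin{center}
\begin{tikzpicture}[>=stealth]
\begin{scope}[yshift=5mm]
  \node[rv] (1) at (0,0) {1};
  \node[rv] (2) at (1.5,0) {2};
  \node[rv] (3) at (3,0) {3};
  \node[rv] (4) at (4.5,0) {4};
  \draw[da] (1) -- (2); \draw[da] (2) -- (3); \draw[da] (3) -- (4);
  \draw[ba] (2) to[bend left=45] (4);
  \node at (2.25,-1.4) {(a)};
\end{scope}
\begin{scope}[xshift=7.5cm]
  \node[rv] (s) at (0,0) {$s$};
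  \node[rv] (t) at (1.6,0) {$t$};
  \node[rv] (m) at (0.8,1.6) {$m$};
  \node[rv] (z) at (-0.8,1.6) {$z$};
  \node[rv] (b) at (3,0.8) {$b$};
  \node[rv] (w) at (4.4,1.6) {$w$};
  \node[rv] (a) at (4.4,0) {$a$};
  \draw[da] (s) -- (m); \draw[da] (t) -- (m);
  \draw[da] (m) -- (z); \draw[da] (w) -- (a);
  \draw[ba] (z) -- (s); \draw[ba] (s) -- (t); \draw[ba] (t) -- (b);
  \draw[ba] (b) -- (w); \draw[ba] (w) -- (m); \draw[ba] (t) -- (a);
  \node at (1.8,-0.9) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The graph of Examples~\ref{exm:verma} and~\ref{exm:first}.
  (b) The graph of Example~\ref{exm:second}.}
\label{fig:graphs}
\end{center}
\end{figure}

\subsection{Earlier Work and the Present Contribution}

The nested model grew out of the constraint-finding algorithm of
\citet{tian02} and was developed by \citet{rers23}; \citet{evans18} showed
that it captures all the equality constraints on the margin of a discrete
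latent variable model.  Alternating-sum parameterizations were given for
bidirected graphs by \citet{drton08} and for ordinary Markov models by
\citet{er14}.  The nested version appears in \citet{shpitser12} and is proved
in ER.  \citet{wei26} states and uses it for strictly positive kernels on
general finite state-spaces, drawing on ER's results about heads and
partitions.  We know of no proof simpler than that of ER.

Their proof rests on thirteen results about intrinsic closures, subgraphs and
partition-suitable orderings (Section~4 and Appendix~B of ER), and on the
g-formula for the factors of a kernel.  We keep the outline of their
induction, which treats one district and several districts separately and
matches parameters between margins by uniqueness.  What supports that
induction is replaced, in three ways.

First, the graph theory reduces to Lemma~\ref{lem:sinks} and its immediate
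consequences.  The idea of that lemma is familiar from the hedges of
\citet{shpitser06}, and a special case occurs inside the proof of ER's
Lemma~4.6; the point here is that nothing else is needed.  We never compare
the heads or partitions of different graphs, and never have to show that the
blocks of a `partition' are disjoint.  Second, we write the signs of the
alternating sum as a product over vertices.  Each identity we need can then be
read off directly, for any finite state-space.  Third, we recover district
factors only for kernels that are already parameterized.  This takes one
division, and removes the need for the g-formula.

ER state their theorem for all kernels.  We prove it as stated for strictly
positive kernels (Theorem~\ref{thm:main}).  For kernels with zeros it cannot
be proved, because \emph{both implications are false}
(Examples~\ref{exm:first} and~\ref{exm:second}); we have not seen this noted
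before.  In its place we prove an equivalence that holds for all kernels and
reduces to ER's in the positive case (Theorem~\ref{thm:zeros}).  Their
conclusions on smoothness and dimension concern positive kernels and are
unaffected.  No result from the literature is used in our proofs.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:part} contains
the graph theory.  The theorems are proved in Section~\ref{sec:main}, and the
counterexamples are given in Section~\ref{sec:exm}.

\section{Graphs and the Nested Markov Property} \label{sec:model}

Throughout, $\G$ is a conditional acyclic directed mixed graph.  It has
disjoint finite sets of \emph{random} vertices $V$ and \emph{fixed} vertices
$W$, directed edges from $V \cup W$ to $V$ that form no directed cycle, and
bidirected edges between distinct vertices of $V$.  We write $\pa(R)$ for the
set of vertices having a child in $R$, and assume, as ER do, that
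$W \subseteq \pa(V)$.  We abbreviate $R \setminus \{v\}$ to $R \setminus v$.

\begin{dfn}
  Let $R \subseteq V$.  The \emph{districts} of $R$ are the components of the
  graph that the bidirected edges induce on $R$, and $R$ is \emph{connected}
  if it has exactly one district.  The \emph{sinks} of $R$ are the elements of
  $R \setminus \pa(R)$.  A subset $A$ is \emph{ancestral in} $R$ if
  $\pa(A) \cap R \subseteq A$.  A set is \emph{reachable} if it is obtained
  from $V$ by finitely many steps, each replacing the current set by one of
  its districts or ancestral subsets.
\end{dfn}

By acyclicity, every vertex of $R$ has a directed path within $R$, possibly of
length zero, to a sink of $R$.  Hence every proper ancestral subset omits a
sink, and the ancestral subsets are the sets obtained by deleting sinks one at
a time.

Each vertex $v$ carries a variable $x_v$ in a finite set $\X_v$, and
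$\X_R = \prod_{v \in R} \X_v$.  We write $\Sigma_B r$ for the sum of a
function $r$ over $x_B$.  A \emph{kernel on} $R$ is a non-negative function
$r$ of $x_{R \cup \pa(R)}$ with $\Sigma_R r = 1$.  Thus a kernel on $V$ is a
conditional distribution $p(x_V \mid x_W)$, and the only kernel on $\emptyset$
is $1$.  The \emph{margin} of $r$ on $A \subseteq R$ is
$\Sigma_{R \setminus A} r$.  To say that it is a kernel on $A$ is to say, in
particular, that it depends only on $x_{A \cup \pa(A)}$.

\begin{dfn} \label{dfn:rf}
  A kernel $r$ on a reachable set $R$ \emph{recursively factorizes} if
  \begin{enumerate}[(i)]
  \item when $R$ has two or more districts, $r = \prod_D r_D$, with one
    recursively factorizing kernel $r_D$ on each district $D$; and
  \item the margin of $r$ on each proper ancestral subset $A$ of $R$ is a
    recursively factorizing kernel on $A$.
  \end{enumerate}
  Both conditions hold trivially if $|R| \leq 1$.  The \emph{nested Markov
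  model} consists of the kernels on $V$ that recursively factorize.
\end{dfn}

This is Definition~3.3 of ER.  They phrase it in terms of the subgraph $\G[R]$
of edges whose arrowheads all lie in $R$, where we speak of $R$ itself.  As
they stress, the definition does not require two branches of the recursion
that arrive at the same set to produce the same kernel.

\section{Intrinsic Sets and Partitions} \label{sec:part}

\begin{dfn}
  A set $S$ is \emph{intrinsic} if it is reachable and connected.  Its
  (recursive) \emph{head} is its set of sinks, and its \emph{tail} is
  $\pa(S)$.
\end{dfn}

\begin{lem} \label{lem:sinks}
  If a reachable set contains the sinks of a connected set $S$, then it
  contains $S$.
\end{lem}

\begin{proof}
  Let $V = R_0 \supseteq \dots \supseteq R_n$ be steps leading to the
  reachable set, so that each $R_i$ contains the sinks of $S$.  Suppose
  $S \subseteq R_i$.  If $R_{i+1}$ is a district of $R_i$ then it contains
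  $S$, because $S$ is connected and meets it.  If $R_{i+1}$ is ancestral in
  $R_i$ then it contains $S$, because every vertex of $S$ has a directed path
  within $S$ to a sink of $S$.
\end{proof}

In particular, two intrinsic sets with the same head contain each other.  We
may therefore write $S(H)$ and $T(H)$ for the intrinsic set and the tail
belonging to a head $H$.  For every reachable $R$,
\begin{equation} \label{eqn:key}
  H \subseteq R \quad \Longleftrightarrow \quad S(H) \subseteq R.
\end{equation}
Since $S(H)$ is connected, it then lies in a single district of $R$.

Every singleton $\{v\} \subseteq V$ is a head, because a minimal reachable set
containing $v$ has only one district and no sink other than $v$.  The
following recursion therefore terminates.

\begin{dfn} \label{dfn:part}
  Write $H \prec H'$ if $S(H) \subsetneq S(H')$.  For $C \subseteq V$, let
  $\Phi(C)$ consist of the heads that are $\prec$-maximal among those
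  contained in $C$.  Put $\partn{\emptyset} = \emptyset$ and
  \[
    \partn{C} = \Phi(C) \cup \partn{\, C \setminus \textstyle\bigcup \Phi(C) \,}.
  \]
\end{dfn}

\begin{rmk}
  This is Definition~4.11 of ER, except that they write $I(H)$ in place of
  $S(H)$.  Here $I(H)$ is the set obtained from $V$ by passing alternately to
  the ancestors of $H$ and to the districts meeting $H$, until nothing
  changes.  The two sets are equal.  Indeed, by \eqref{eqn:key} and induction,
  each stage is reachable and contains $S(H)$, so only one of its districts
  meets $H$.  The last stage $I(H)$ is connected and its sinks lie in $H$, so
  Lemma~\ref{lem:sinks} gives $I(H) \subseteq S(H)$.
\end{rmk}

\begin{lem} \label{lem:part}
  \begin{enumerate}[(a)]
  \item If $R$ is reachable and $C \subseteq R$, then $\partn{C}$ is the
    disjoint union of the collections $\partn{C \cap D}$ over the districts
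    $D$ of $R$.
  \item If $H$ is a head and $H \subseteq C \subseteq S(H)$, then $\partn{C}$
    is the disjoint union of $\{H\}$ and $\partn{C \setminus H}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) By \eqref{eqn:key}, each head in $C$ lies, along with its intrinsic set,
  in one district of $R$.  Heads in different districts are therefore
  incomparable, so $\Phi(C) = \bigcup_D \Phi(C \cap D)$.  Remove these heads
  from $C$ and use induction on $|C|$.

  (b) By \eqref{eqn:key}, each head $H' \subseteq C$ has
  $S(H') \subseteq S(H)$.  Hence $\Phi(C) = \{H\}$.
\end{proof}

\section{Parameterization} \label{sec:main}

Choose a \emph{corner} value $k_v \in \X_v$ for each $v \in V$, and let
$\tilde\X_H = \prod_{v \in H} (\X_v \setminus \{k_v\})$.  A \emph{parameter
vector} $q$ consists of real numbers $q_H(y_H \mid x_{T(H)})$, one for each
head $H$, each $y_H \in \tilde\X_H$ and each $x_{T(H)} \in \X_{T(H)}$.  For
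$y \in \X_R$ let $O(y) = \{v \in R : y_v \neq k_v\}$, and define
\[
  \mu_v(x_v, y_v) =
  \begin{cases}
    1  & \text{if } x_v = y_v, \\
    -1 & \text{if } x_v = k_v \neq y_v, \\
    0  & \text{otherwise.}
  \end{cases}
\]

\begin{dfn}
  For a parameter vector $q$ and a reachable set $R$, let
  \begin{equation} \label{eqn:param}
    P_R(x) = \sum_{y \in \X_R} \; \prod_{v \in R} \mu_v(x_v, y_v)
      \prod_{H \in \partn{O(y)}} q_H(y_H \mid x_{T(H)}),
  \end{equation}
  so that $P_\emptyset = 1$.  A kernel $p$ on $V$ is \emph{parameterized} if
  $p = P_V$ for some $q$.
\end{dfn}

A term of \eqref{eqn:param} survives only if $y$ agrees with $x$ on
$O = O(x_R)$, and its sign is then $(-1)^{|C \setminus O|}$, where $C = O(y)$.
For binary variables with $k_v = 1$ we thus have
\[
  P_V(x) = \sum_{C : O \subseteq C \subseteq V} (-1)^{|C \setminus O|}
    \prod_{H \in \partn{C}} q_H(x_{T(H)}),
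\]
which is Definition~5.1 of ER.  In general, grouping the terms by $C$ gives
the formula in their Appendix~C.

Note that $P_R$ involves only the parameters $q_H$ with $H \subseteq R$.  By
\eqref{eqn:key} their tails lie in $\pa(R)$, so $P_R$ is a function of
$x_{R \cup \pa(R)}$.

\subsection{Main Results}

\begin{lem} \label{lem:rules}
  For every parameter vector and every reachable set $R$:
  \begin{enumerate}[(a)]
  \item $P_R = \prod_D P_D$, the product being over the districts of $R$;
  \item $\Sigma_v P_R = P_{R \setminus v}$ for each sink $v$ of $R$;
  \item if $R = S(H)$ and $x_H \in \tilde\X_H$, then
    $P_R = q_H(x_H \mid x_{T(H)}) \cdot P_{R \setminus H}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) By Lemma~\ref{lem:part}(a), each summand in \eqref{eqn:param} is the
  product over $D$ of the summands of $P_D$ indexed by $y_D$.

  (b) Since $v \notin \pa(R)$, the variable $x_v$ occurs only in $\mu_v$.  The
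  sum of $\mu_v(x_v, y_v)$ over $x_v$ is $1$ if $y_v = k_v$, and $0$
  otherwise.

  (c) Only terms with $y_H = x_H$ survive.  For these
  $H \subseteq O(y) \subseteq S(H)$, and Lemma~\ref{lem:part}(b) extracts the
  factor $q_H$.
\end{proof}

Iterating (b) shows that $P_A$ is the margin of $P_R$ whenever $A$ is
ancestral in $R$.  Taking $A = \emptyset$, we see that $P_R$ is a kernel on
$R$ as soon as it is non-negative.

The next two lemmas are the two operations of Example~\ref{exm:verma}.

\begin{lem} \label{lem:factors}
  Suppose $P_R > 0$, and let $D$ be a district of $R$.  Then $P_D > 0$, and
  $P_D$ is obtained from $P_R$ by a sequence of sums, products and quotients
  that does not depend on $q$.
\end{lem}

\begin{proof}
  We use induction on $|R|$.  Take a sink $v$ of $R$, in the district $D^*$
  say.  The other districts of $R$ are also districts of $R \setminus v$, and
  $P_{R \setminus v} = \Sigma_v P_R > 0$, so the claim holds for them.  It
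  then holds for $P_{D^*} = P_R / \prod_{D \neq D^*} P_D$.
\end{proof}

\begin{lem} \label{lem:table}
  Let $r$ be a kernel on $S = S(H)$.  Then $P_S = r$ if and only if
  \begin{align}
    P_{S \setminus h} &= \Sigma_h r
      && \text{for all } h \in H, \text{ and} \label{eqn:margins} \\
    q_H(x_H \mid x_{T(H)}) \cdot \Sigma_H r &= r
      && \text{whenever } x_H \in \tilde\X_H. \label{eqn:cells}
  \end{align}
\end{lem}

\begin{proof}
  Let $\Delta = P_S - r$.  By Lemma~\ref{lem:rules}(b), condition
  \eqref{eqn:margins} says that $\Sigma_h \Delta = 0$ for all $h \in H$.  If
  so then $P_{S \setminus H} = \Sigma_H r$, and by Lemma~\ref{lem:rules}(c)
  condition \eqref{eqn:cells} says that $\Delta = 0$ when
  $x_H \in \tilde\X_H$.  Both conditions are thus necessary.  They are
  sufficient because $\Sigma_h \Delta = 0$ expresses any value of $\Delta$
  with $x_h = k_h$ in terms of values having fewer corner coordinates in $H$.
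\end{proof}

\begin{thm} \label{thm:main}
  A strictly positive kernel on $V$ recursively factorizes if and only if it
  is parameterized.  The parameter vector is then unique.
\end{thm}

\begin{proof}
  Let $r$ be a strictly positive kernel on a reachable set $R$.  We show by
  induction on $|R|$ that the equation $P_R = r$, in the unknowns
  $(q_H)_{H \subseteq R}$, has exactly one solution if $r$ recursively
  factorizes, and none otherwise.  This is trivial for $R = \emptyset$.

  If there is a solution then, by Lemmas~\ref{lem:rules}
  and~\ref{lem:factors}, the district factors $P_D$ and the ancestral margins
  $P_A$ of $r$ are strictly positive kernels.  Those on proper subsets of $R$
  recursively factorize by induction, and hence so does $r$.  From now on
  suppose that $r$ recursively factorizes.

  \emph{Several districts.}  Write $r = \prod_D r_D$ as in
  Definition~\ref{dfn:rf}(i).  The $r_D$ are strictly positive, so each
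  equation $P_D = r_D$ has exactly one solution.  Every head in $R$ lies in
  exactly one district, so these solutions combine to solve $P_R = r$.  By
  Lemma~\ref{lem:factors} any other solution has the same factors $P_D$, and
  is therefore the same solution.

  \emph{One district.}  Now $R = S(H)$ for a head $H$, and we must solve
  \eqref{eqn:margins} and \eqref{eqn:cells} with $S = R$.  For each $h \in H$
  the equation $P_{R \setminus h} = \Sigma_h r$ has exactly one solution, by
  Definition~\ref{dfn:rf}(ii) and induction.  The solutions for $h \neq h'$
  both satisfy $P_{R \setminus \{h,h'\}} = \Sigma_{\{h,h'\}} r$, so by
  uniqueness they agree on every unknown that they share.  Between them these
  equations account for all the unknowns except $q_H$: if a head
  $H' \subseteq R$ lies in no $R \setminus h$ then $H \subseteq H'$, so
  $R \subseteq S(H') \subseteq R$ by \eqref{eqn:key}, and $H' = H$.  Finally,
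  \eqref{eqn:cells} has exactly one solution $q_H$, since $r$ is a strictly
  positive function of $(x_H, x_{T(H)})$.  Lemma~\ref{lem:table} completes the
  induction.
\end{proof}

\subsection{Smoothness}

\begin{cor}
  The strictly positive kernels in the nested Markov model form a smooth
  manifold (a curved exponential family) of dimension
  $d = \sum_H |\tilde\X_H| \cdot |\X_{T(H)}|$, on which the parameters are
  rational functions of the probabilities.
\end{cor}

\begin{proof}
  By Theorem~\ref{thm:main}, $q \mapsto P_V$ is a polynomial bijection from
  the open set $\{q \in \mathbb{R}^d : P_V > 0\}$ onto these kernels, which
  include the uniform one.  For each head $H$, fix steps from $V$ to $S(H)$.
  Along them Lemmas~\ref{lem:rules}(b) and~\ref{lem:factors} recover
  $P_{S(H)}$ from $P_V$, and \eqref{eqn:cells} then gives $q_H$; variables
  outside $H \cup T(H)$ may be held at any fixed values.  These formulas use
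  only sums, products and quotients, so they are smooth on the set of all
  strictly positive kernels.  Thus $q \mapsto P_V$ has a smooth left inverse,
  and is an embedding.
\end{proof}

\subsection{Kernels with Zeros}

Positivity did two jobs in Theorem~\ref{thm:main}: it made the factors $P_D$
non-negative, and it made different branches of the recursion agree.  If these
two properties are made part of the statement then positivity can be dropped.

\begin{dfn}
  A \emph{coherent factorization} of a kernel $p$ on $V$ is a family of
  kernels $r_R$, one on each reachable set $R$, such that $r_V = p$, each
  $r_R$ is the product of the $r_D$ over the districts of $R$, and $r_A$ is
  the margin of $r_R$ whenever $A$ is ancestral in $R$.
\end{dfn}

This is a recursive factorization in which the same kernel is used every time
that the same set is reached.

\begin{thm} \label{thm:zeros}
  An arbitrary kernel $p$ on $V$ has a coherent factorization if and only if
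  $p = P_V$ for a parameter vector such that $P_S \geq 0$ for every intrinsic
  set $S$.  The parameters may then be taken in $[0,1]$.
\end{thm}

\begin{proof}
  Given such a parameter vector, Lemma~\ref{lem:rules} shows that $(P_R)$ is a
  coherent factorization, since the districts of a reachable set are
  intrinsic.  Conversely, given $(r_R)$, put $q_H = r_S / \Sigma_H r_S$ for
  $S = S(H)$ and $x_H \in \tilde\X_H$, with $0/0 = 0$.  As $r_S \geq 0$, these
  numbers lie in $[0,1]$ and satisfy \eqref{eqn:cells} with $r = r_S$.  Then
  $P_R = r_R$ by induction on $|R|$, using Lemma~\ref{lem:rules}(a) if $R$ has
  several districts and Lemma~\ref{lem:table} if it has one.
\end{proof}

For strictly positive $p$ both extra requirements are automatic.  If $p = P_V$
then every $P_R$ is strictly positive, by Lemmas~\ref{lem:rules}(b)
and~\ref{lem:factors}.  Hence, by Theorem~\ref{thm:main}, if $p$ recursively
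factorizes then it has a coherent factorization.

\section{Examples} \label{sec:exm}

We now show that each implication of Theorem~\ref{thm:main} fails without
positivity, so that neither of the extra requirements in
Theorem~\ref{thm:zeros} can be removed.  Both examples have binary variables
and no fixed vertices.  They are not needed for any of the proofs above.

\begin{exm}[Parameterized, but not recursively factorizing] \label{exm:first}
  In Example~\ref{exm:verma} take
  \[
    q_1 = \tfrac12, \qquad q_2 = 1, \qquad q_3 = 1 - x_2, \qquad q_4 = 0,
    \qquad q_{24} = (1 - x_1)(1 - x_3).
  \]
  Then $P_3$ is the indicator of $x_3 = x_2$.  From \eqref{eqn:table},
  $P_V = P_1 P_3 P_{24}$ is the distribution $p$ with mass $\frac12$ at each
  of $(0,0,0,0)$ and $(1,0,0,1)$.  Suppose that $p = r_1 r_3 r_{24}$ for
  kernels on the three districts.  For $i = 0,1$,
  \[
    \tfrac12 = r_1(i) \cdot r_3(0 \mid 0) \cdot r_{24}(0, i \mid i, 0).
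  \]
  No factor exceeds $1$, so $r_1(0) = r_1(1) = \frac12$ and
  $r_{24}(0, i \mid i, 0) = 1$.  When $x_3 = 0$, the $x_4$-margin of $r_{24}$
  is therefore the point mass at $x_1$.  This violates
  Definition~\ref{dfn:rf}(ii), by which that margin is free of $x_1$.
\end{exm}

Here $P_{24}$ has a negative entry, which is hidden by a zero of $P_3$; this
possibility is overlooked in ER's proof.  In effect, setting $x_3 = x_2$ turns
the graph into the instrumental variable graph, and $p$ violates the
inequality of \citet{pearl95}.

\begin{exm}[Recursively factorizing, but not parameterized] \label{exm:second}
  The graph in Figure~\ref{fig:graphs}(b) has the edges
  \[
    s \to m, \quad t \to m, \quad m \to z, \quad w \to a, \quad
    t \leftrightarrow a, \quad
    z \leftrightarrow s \leftrightarrow t \leftrightarrow b
      \leftrightarrow w \leftrightarrow m.
  \]
  Use the same letters for the variables, with values $\pm 1$, and let
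  \[
    p = 2^{-7} (1 + mst) \Big( 1 + \frac{t(a+b)}{3} + \frac{taz}{9} \Big).
  \]
  This is a distribution under which $m = st$, and $w$ is uniform and
  independent of the other variables.

  \emph{The distribution recursively factorizes.}  Let $\phi$ be either of the
  positive functions
  \[
    f = 1 + \frac{t(a+b)}{3}, \qquad
    g = \Big( 1 + \frac{ta}{3} \Big) \Big( 1 + \frac{z}{3} \Big)
        - \frac{mstz}{3}.
  \]
  Let $\phi_R$ be its average over the variables in
  $\{a,b,s,t,z\} \setminus R$; averaging deletes every monomial that contains
  one of them.  Put $r_R = 2^{-|R|} \phi_R$, multiplied by $1 + mst$ if
  $m \in R$.  We check that this is a coherent factorization of
  $p_\phi = 2^{-7}(1 + mst)\phi$.

  The variable $m$ occurs in $\phi_R$ only if its child $z$ is in $R$, and $s$
  and $t$ are parents of $m$.  So $r_R$ depends only on $x_{R \cup \pa(R)}$,
  and $\Sigma_v r_R = r_{R \setminus v}$ for each sink $v$ of $R$.  It remains
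  to see that $\phi_R = \prod_D \phi_D$.  For $f$, all the surviving
  non-constant monomials belong to the district of $t$.  For $g$, if
  $s,t,z \in R$ then $R \cap \{a,s,t,z\}$ lies in one district.  Otherwise the
  last term of $g$ is deleted, and each of the two brackets either becomes $1$
  or belongs to one district.

  Thus $p_f$ and $p_g$ recursively factorize.  Using $mst = 1$ on the support,
  \[
    \Sigma_z p = \Sigma_z p_f, \qquad \Sigma_a p = \Sigma_a p_f, \qquad
    \Sigma_b p = \Sigma_b p_g.
  \]
  Since $V$ is connected and every proper ancestral subset omits one of the
  sinks $z$, $a$, $b$, it follows that $p$ recursively factorizes.

  \emph{The distribution is not parameterized.}  Suppose that $p = P_V$ for
  some real $q$; we apply Lemma~\ref{lem:rules}(a) and~(b) repeatedly.  The
  ancestral sets $\{s,t\}$, $\{s,t,m\}$ and $\{s,t,m,w\}$ give
  \[
    P_{st} = \tfrac14, \qquad P_m = \tfrac12 (1 + mst), \qquad
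    P_{mw} = \tfrac14 (1 + mst).
  \]
  For $c \in \{a,b\}$ let $D_c = \{z,s,t,c\}$.  The ancestral set
  $V \setminus b$ has districts $D_a$ and $\{m,w\}$, and the ancestral set
  $V \setminus \{a,w\}$ has districts $D_b$ and $\{m\}$.  Hence $P_{D_c}$
  equals the ordinary margin $p(z,s,t,c)$ whenever $m = st$.  Fix $m = w = 1$.
  Since $s + t = 0$ unless $st = 1$,
  \begin{equation} \label{eqn:clash}
    \sum_{z,s,t,c} (s+t) \, z \, c \; P_{D_c} = \mathbb{E}_p[(s+t) z c] =
    \begin{cases}
      1/9 & \text{for } D_a, \\
      0   & \text{for } D_b.
    \end{cases}
  \end{equation}
  On the other hand $s$ and $t$ are sinks of $D_c$, so
  $\Sigma_t P_{D_c} = P_{zs} P_c$ and $\Sigma_s P_{D_c} = P_z P_{tc}$.  The
  ancestral sets $\{w,c\}$ and $\{w,t,c\}$ identify $P_c$ and $P_{tc}$ as
  ordinary margins of $p$: for $c = a$ the district $\{w\}$ splits off with
  $P_w = \frac12$, and for $c = b$ we simply sum over the sink $w$.  As
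  $\mathbb{E}_p[c] = 0$ and $\mathbb{E}_p[tc] = \frac13$, the left side of
  \eqref{eqn:clash} equals $\frac13 \sum_z z P_z$ for both choices of $c$.
  This is a contradiction.
\end{exm}

ER's proof relies on each parameter being either irrelevant or determined by
the smallest ancestral margin that contains its head.  In this example $q_z$
is neither.  The distributions $p_f$ and $p_g$ have the same margin on
$\{s,t,m,z\}$ but different values of $q_z$, and two larger margins of $p$
force incompatible choices.

\end{document}
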